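\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerpreview}{Theorem}
\newenvironment{preview}[1]{\renewcommand{\theinnerpreview}{\ref{#1}}\begin{innerpreview}}{\end{innerpreview}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\cox}{\mathsf{c}}
\newcommand{\Tree}{\textnormal{\textsc{tree}}}
\newcommand{\Sub}{\textnormal{\textsc{sub}}}
\newcommand{\Flow}{\textnormal{\textsc{flow}}}
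\newcommand{\Climb}{\textnormal{\textsc{climb}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\AW}{\widetilde{W}}
\newcommand{\AS}{\widetilde{S}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\blambda}{\bm{\lambda}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\rk}{rank}

\title{Trees and flows for every affine translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian, Hoang, Kelley, Miller, Stack, Stephen, and Williams matched the maximal distinguished subwords of one translation in the affine symmetric group with vertex-labeled trees. We give a bijection for all distinguished subwords, all weights, and all affine Weyl groups, with marked Kostant partitions in place of trees. It proves Opdam's trace formula bijectively at equal parameters, and it yields the tree models that those authors asked for in the Fuss--Catalan and Tesler cases. In type $A$ we count the maximal subwords for every weight, and for generic dominant weights we express the point count of the braid variety through the $h$-polynomial of a flow polytope. We also prove a corrected form of their conjecture on parking braid varieties.
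\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Each of the following sets has $n^{n-2}$ elements:
\begin{itemize}
\item $\Tree_n$, the trees on the vertex set $[n]=\{1,\ldots,n\}$; and
\item $\Sub_n$, the distinguished subwords of $\blambda_n=[s_0,s_1,\ldots,s_{n-1}]^{n-1}$ that multiply to the identity of the affine symmetric group $\AS_n$ and skip as few letters as possible.
\end{itemize}
The main theorem of Banaian, Hoang, Kelley, Miller, Stack, Stephen, and Williams~\cite{BHK} is a bijection between them. It concerns the single translation $\lambda_n=(1,\ldots,1,1-n)$, and only the subwords with fewest skips. Three problems are left open in~\cite[Section 8]{BHK}: to interpret \emph{all} distinguished subwords of $\blambda_n$, to treat other weights, and to relate the braid variety of $\blambda_n$ to parking braid varieties. (We cite the arXiv version throughout.)

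In this paper we solve all three problems, the first two in every affine type.

\subsection{Affine Weyl groups}
Let $\AW$ be an affine Weyl group with positive roots $\Phi^+$, root lattice $Q$, and base alcove $A$. For a weight $\mu$, let $w_\mu\in\AW$ be the element taking $A$ to $A+\mu$. Write $\lambda\in Q$ in any way as a difference $\lambda=\mu-\nu$ of dominant weights, and let $\bmu$ be any reduced word for $w_\mu$. We write $\D(\bmu,\nu)$ for the set of distinguished subwords of $\bmu$ with product $w_\nu$. Those with fewest skips are called \defn{maximal}, and they form the set $\Sub(\bmu,\nu)$. Thus $\Sub_n=\Sub(\blambda_n,0)$.

\subsection{Subwords and flows}
A \defn{marked flow} for $\lambda$ assigns to each $\alpha\in\Phi^+$ an ordered, possibly empty, list of pairs of integers $(a,m)$ with $1\le m\le a$, so that the vectors $a\alpha$, taken over all pairs in all lists, add up to $\lambda$. The pairs are its \defn{arcs}, and $m$ is the \defn{mark} of the arc. Write $\Flow_\lambda$ for the set of marked flows. Our main theorem is the following.

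\begin{preview}{thm:main}
There is a bijection between $\D(\bmu,\nu)$ and $\Flow_\lambda$ that takes subwords with $2k$ skips to marked flows with $k$ arcs.
\end{preview}

The bijection sorts a reflection factorization by local moves. Its tools come from Dyer's increasing paths for reflection orders~\cite{Dyer}, from the rank-two Yang--Baxter moves of~\cite{BFP,Lenart}, and from ordering hyperplanes along a line as in~\cite{LP}. Increasing paths have been used for periodic and tilted $R$-polynomials in~\cite{NW,HY}, and recursive bijections on other families of affine distinguished subwords appear in~\cite{Martinez}. The point here is that, for a suitable order, the reflections are forced to come in parallel pairs.

\subsection{Trees}
For positive integers $b=(b_1,\ldots,b_{n-1})$, put
\[\lambda(b)=(b_1,\ldots,b_{n-1},-b_1-\cdots-b_{n-1}).\]
Up to reversing the Dynkin diagram, these are the weights of~\cite[Section 8.2]{BHK}; they correspond to Tesler matrices with positive hook sums. Let $K_b$ be the multigraph on $[n]$ in which $i<j$ are joined by $b_i$ edges, colored $1,\ldots,b_i$.

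\begin{preview}{thm:trees}
For $\lambda=\lambda(b)$, there is a bijection between $\Sub(\bmu,\nu)$ and the spanning trees of $K_b$.
\end{preview}

When $b$ is weakly increasing, which includes the Fuss--Catalan case $b=(1,m,\ldots,m)$, Theorem~\ref{thm:direct} reads a colored tree directly from the skips. For $b=(1,\ldots,1)$ that reading is the bijection of~\cite{BHK}.

\subsection{Enumeration}
Let $R_\lambda(q)$ be the number of $\FF_q$-points of the variety whose Deodhar components are indexed by $\D(\bmu,\nu)$. Opdam's trace formula~\cite{Opdam}, reproved by harmonic analysis in~\cite{PS}, is a generating function for these polynomials. Theorem~\ref{thm:main} proves it bijectively.

In type $A$, Galashin, Lam, and Williams combined Opdam's formula with an identity of Haglund~\cite{Haglund} to evaluate $R_{\lambda_n}(q)$; see~\cite{Williams}. A product formula for $\lambda(b)$, conjectured in~\cite{AGHRS}, was proved by Liu, M\'esz\'aros, and Morales~\cite{LMM}. Mammen~\cite{Mammen} gave residue formulas and extended the product formula to $n-1$ chambers of the positive root cone. The next formula holds in every chamber.

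Call a graph $G$ on $[n]$ \defn{feasible} if $\lambda$ is a nonnegative real combination of the roots $e_i-e_j$ for the edges $ij$ of $G$, always written with $i<j$. Call $\lambda$ \defn{generic} if feasible graphs exist and all of them are connected. Put $[n]_q=(q^n-1)/(q-1)$.

\begin{preview}{thm:count}
For generic $\lambda$ in type $A_{n-1}$,
\[[n]_q\,R_\lambda(q)=(q-1)^{n-1}\sum_{G\text{ feasible}}\ \prod_{ij\in G}\big(q^{\lambda_i-\lambda_j}-1\big).\]
\end{preview}

If $\lambda$ is also dominant, it follows that $n\,|\Sub(\bmu,\nu)|$ is the number of vertices of a flow polytope, and that $R_\lambda(q)/(q-1)^{2n-2}$ has nonnegative coefficients. Cayley's number is the case of a product of simplices.

\subsection{Parking braid varieties}
Let $\mathcal R_n$ be the braid variety of $\blambda_n$. The conjecture in~\cite[Section 8.3]{BHK} compares certain subvarieties $\mathcal R_n^{(w)}$, for $w\in S_{n-1}$, with the parking braid varieties $\mathcal P^{(w)}$ of~\cite{GLTW}.

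\begin{preview}{thm:parking}
Over any field, $\mathcal R_n=\bigsqcup_{w\in S_{n-1}}\mathcal R_n^{(w)}$ and $\mathcal R_n^{(w)}\simeq\Gm^n\times\mathcal P^{(w)}$.
\end{preview}

The conjecture is stated with $\Gm^{n-1}\times\mathbb A^{\ell(w)}$ in place of $\Gm^n$. This factor has to be corrected: already for $n=2$, the variety $\mathcal R_2$ is $\Gm^2$ and $\mathcal P^{(e)}$ is a point.

The sections below follow the order of this introduction, and the last one records what we have not proved.

\section{Affine Weyl groups}
\label{sec:affine}

We refer to~\cite{Humphreys,BB} for the facts recalled here. Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$. For $\alpha\in\Phi^+$ and $k\in\ZZ$, put
\[H_{\alpha,k}=\{x\in V:\langle x,\alpha^\vee\rangle=k\}.\]
We call $\alpha$ the \defn{direction} of this hyperplane and $k$ its \defn{level}. A point $x$ is \defn{below} it if $\langle x,\alpha^\vee\rangle<k$. The reflections in these hyperplanes generate $\AW=Q\rtimes W$, which acts simply transitively on the alcoves. We write $t_\lambda$ for the translation by $\lambda$.

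Fix any alcove $A$ and a point $x_0$ in its interior. The simple reflections are the reflections in the walls of $A$. A word $[s_{i_1},\ldots,s_{i_M}]$ with partial products $w_{(j)}$ determines the gallery $A,w_{(1)}A,\ldots,w_{(M)}A$. Let $H_j$ be the $j$th hyperplane crossed, and let $r_j=w_{(j-1)}s_{i_j}w_{(j-1)}^{-1}$ be the reflection in it. The word is reduced, and the gallery minimal, exactly when the $H_j$ are distinct. By the Matsumoto--Tits theorem, two minimal galleries with the same ends are connected by braid moves.

A gallery is \defn{rising} if each of its crossings goes from below to above. A rising gallery is minimal, and every minimal gallery with the same ends is rising. Since $\mu$ is dominant, the gallery of $\bmu$ is rising. Note also that $w_\mu=t_\lambda w_\nu$.

A \defn{subword} is a sequence $\uu=[u_1,\ldots,u_M]$ with $u_j\in\{s_{i_j},e\}$. The index $j$ is a \defn{skip} if $u_j=e$ and a \defn{take} otherwise. Put $u_{(j)}=u_1\cdots u_j$. The subword is \defn{distinguished} if $u_{(j-1)}s_{i_j}>u_{(j-1)}$ for every skip $j$~\cite{Deodhar}. If $j_1<\cdots<j_k$ are the skips that are at most $j$, then induction on $j$ gives, in any Coxeter group,
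\begin{equation}\label{eq:skips}
w_{(j)}u_{(j)}^{-1}=r_{j_k}\cdots r_{j_1}.
\end{equation}

\begin{remark}
We assume no relation between $A$ and $\Phi^+$. Choosing $\Phi^+$ to make $\lambda$ dominant and taking $\nu=0$, we therefore cover the distinguished subwords with product $e$ of every reduced word of every translation in $\AW$.
\end{remark}

In type $A_{n-1}$ we take $V=\RR^n/\RR(1,\ldots,1)$, positive roots $e_i-e_j$ for $i<j$, and $A=\{x_1>\cdots>x_n>x_1-1\}$. Elements of $Q$ are integer vectors with sum zero, and $\omega_1,\ldots,\omega_{n-1}$ are the fundamental weights. The group $\AW=\AS_n$ acts on $\ZZ$, commuting with the shift by $n$. The reflection $(\!(a,b)\!)$ exchanges $a$ and $b$, we have $s_i=(\!(i,i+1)\!)$, and $t_\lambda(i)=i+n\lambda_i$ for $i\in[n]$.

\section{Subwords and flows}
\label{sec:flows}

We first turn subwords into sequences of points that follow a gallery. We then change the gallery until these sequences become marked flows.

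\subsection{Climbs}

\begin{definition}
A \defn{climb} is a sequence of points $x_0,x_1,\ldots,x_k=x_0+\lambda$ in which each $x_i$ is the reflection of $x_{i-1}$ in a hyperplane $H_{\alpha,l}$ lying above $x_{i-1}$. It \defn{follows} a rising gallery $\Gamma$ if its $k$ hyperplanes, in order, form a subsequence of those crossed by $\Gamma$. Write $\Climb(\Gamma)$ for the set of climbs that follow $\Gamma$.
\end{definition}

Since $x_0$ has trivial stabilizer, the reflections of a climb compose to $t_\lambda$.

\begin{proposition}\label{prop:climb}
Let $\Gamma$ be a rising gallery containing the gallery of $\bmu$ as a consecutive part. Sending a subword to the hyperplanes at its skips is a bijection from $\D(\bmu,\nu)$ to $\Climb(\Gamma)$.
\end{proposition}

\begin{proof}
Put $g_j=w_{(j)}u_{(j)}^{-1}$. We have $u_{(j-1)}s_{i_j}>u_{(j-1)}$ exactly when the wall between $u_{(j-1)}A$ and $u_{(j-1)}s_{i_j}A$ does not separate $A$ from $u_{(j-1)}A$. Applying $g_{j-1}$, this says that $H_j$ does not separate $g_{j-1}A$ from $w_{(j-1)}A$, that is, that $g_{j-1}x_0$ is below $H_j$. Moreover, $\uu$ has product $w_\nu$ exactly when $g_M=t_\lambda$. By~\eqref{eq:skips}, this proves the claim when $\Gamma$ is the gallery of $\bmu$.

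Now let a climb follow a longer gallery $\Gamma$. Its first hyperplane lies above $A$, so $\Gamma$ crosses it after visiting $A$. Its last hyperplane lies below $A+\lambda$. Since $\nu$ is dominant, it also lies below $A+\lambda+\nu=A+\mu$, so $\Gamma$ crosses it before visiting $A+\mu$. Hence the climb follows the gallery of $\bmu$.
\end{proof}

\subsection{Mirror moves}
Let two rising galleries $\Gamma$ and $\Gamma'$ differ by a braid move. Thus $\Gamma$ consecutively crosses hyperplanes $L_1,\ldots,L_d$, and $\Gamma'$ crosses them in the opposite order. They are the mirrors of a dihedral subgroup $D\subset\AW$ of order $2d$, and they cut $V$ into $2d$ sectors. The gallery $\Gamma$ passes through the sectors $C_0,\ldots,C_d$, where $C_j$ is above exactly $L_1,\ldots,L_j$. The gallery $\Gamma'$ passes through $C'_0,\ldots,C'_d$, where $C'_j$ is above exactly $L_{d-j+1},\ldots,L_d$. Here $C_0=C_0'$ and $C_d=C_d'$.

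Points of $C_j\cup C'_j$ are said to have \defn{height} $j$. The $D$-orbit of such a point meets every sector once. For $0<j<d$, the \defn{twin} of a point of height $j$ is the other point of height $j$ in its orbit.

In a climb following $\Gamma$, the steps that use $L_1,\ldots,L_d$ are consecutive. Let $y_0,\ldots,y_k$ be the points they visit. The \defn{mirror move} replaces each of $y_1,\ldots,y_{k-1}$ by its twin and changes no other point. If there are fewer than two such steps, it does nothing.

\begin{lemma}\label{lem:mirror}
The mirror move is a bijection $\Climb(\Gamma)\to\Climb(\Gamma')$ preserving the number of steps.
\end{lemma}

\begin{proof}
Height is the length function of $D$ based at $C_0$, and the reflections of $D$ are its elements of odd length. So a sequence $y_0,\ldots,y_k$ in one orbit consists of upward reflections in the $L_i$ exactly when its height increases by an odd amount at every step. Passing to twins preserves this condition.

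Suppose such a sequence reaches $y_i$ through $L_a$ and leaves it through $L_b$. Then $y_i$ is above $L_a$ and below $L_b$. Its height $j$ therefore satisfies $0<j<d$, and we have $a<b$ if $y_i\in C_j$, while $a>b$ if $y_i\in C'_j$. Hence the sequence uses its hyperplanes in the order of $\Gamma$ exactly when $y_1,\ldots,y_{k-1}$ all lie in unprimed sectors, and in the order of $\Gamma'$ exactly when they all lie in primed sectors. Passing to twins exchanges these conditions.
\end{proof}

\subsection{Sorted climbs}
Let $\xi$ be the sum of the positive roots, so that $\langle\xi,\alpha^\vee\rangle>0$ for $\alpha\in\Phi^+$. Choose $\eta\in V$ for which the ratios $\langle\eta,\alpha^\vee\rangle/\langle\xi,\alpha^\vee\rangle$ are distinct, and list the positive roots as $\beta_1,\ldots,\beta_p$ by increasing ratio. A climb is \defn{sorted} if its steps in direction $\beta_1$ come first, then those in direction $\beta_2$, and so on.

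\begin{lemma}\label{lem:galleries}
There are rising galleries $\Gamma$ and $\Gamma^\circ$ with the same ends such that $\Gamma$ contains the gallery of $\bmu$ as a consecutive part and $\Climb(\Gamma^\circ)$ is the set of all sorted climbs.
\end{lemma}

\begin{proof}
Every point of a climb lies in the compact convex set
\[(x_0+\RR_{\ge0}\Phi^+)\cap(x_0+\lambda-\RR_{\ge0}\Phi^+),\]
and the hyperplane of a step contains its midpoint. So the set $\mathcal H$ of hyperplanes used by climbs is finite.

The line $t\mapsto y+t\xi$ crosses $H_{\alpha,k}$ upward at time $(k-\langle y,\alpha^\vee\rangle)/\langle\xi,\alpha^\vee\rangle$. Take $y$ in general position within distance $1$ of $-\kappa\eta$, with $\kappa$ large. The line then crosses hyperplanes one at a time, and it crosses those in $\mathcal H$ ordered first by direction and then by increasing level. A long segment of the line gives a rising gallery crossing all of $\mathcal H$. Consecutive steps of a climb in the same direction necessarily have increasing levels. So the climbs following this gallery, or any rising extension of it, are exactly the sorted ones.

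For any alcove $A'$ and all large integers $L$, minimal galleries from $A-L\xi$ to $A'$ and from $A'$ to $A+L\xi$ are rising. We can therefore extend both the gallery of $\bmu$ and the gallery just constructed to rising galleries from $A-L\xi$ to $A+L\xi$.
\end{proof}

\begin{lemma}\label{lem:even}
A sorted climb takes an even number of steps in each direction.
\end{lemma}

\begin{proof}
Suppose it takes $k_i$ steps in direction $\beta_i$. The linear part of $t_\lambda$ is trivial, so $s_{\beta_p}^{k_p}\cdots s_{\beta_1}^{k_1}=e$ in $W$. The line $t\mapsto-\eta+t\xi$ runs from the antidominant chamber to the dominant one, crossing $H_{\beta_1,0},\ldots,H_{\beta_p,0}$ in order. Thus $s_{\beta_1},\ldots,s_{\beta_p}$ are the reflections $r_1,\ldots,r_p$ of a reduced word for the longest element of $W$. By~\eqref{eq:skips}, the subword skipping those $i$ with $k_i$ odd has the same product as the whole word. The word is reduced, so this subword has no skips.
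\end{proof}

\begin{proposition}\label{prop:sorted}
Sorted climbs with $2k$ steps are in bijection with marked flows for $\lambda$ with $k$ arcs.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:even}, the steps fall into consecutive pairs sharing a direction. Reflecting a point $y$ of an open alcove in $H_{\alpha,l}$ and then in $H_{\alpha,l+a}$ moves it to $y+a\alpha$. Put $\delta=l-\langle y,\alpha^\vee\rangle$, which is not an integer. The first reflection is upward exactly when $\delta>0$, and the second exactly when $\delta<a$. So both are upward exactly when $m=\lceil\delta\rceil$ satisfies $1\le m\le a$.

Record this pair of steps as the next arc $(a,m)$ in the list of $\alpha$. Given $y$, every arc $(a,m)$ arises from exactly one such pair of steps. The climb can therefore be rebuilt from $x_0$ by reading the lists of $\beta_1,\ldots,\beta_p$ in turn, and it ends at $x_0+\lambda$ exactly when the vectors $a\alpha$ add up to $\lambda$.
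\end{proof}

\subsection{The bijection}

\begin{theorem}\label{thm:main}
Let $\AW$ be any affine Weyl group, let $\mu,\nu$ be dominant weights with $\lambda=\mu-\nu\in Q$, and let $\bmu$ be any reduced word for $w_\mu$. There is a bijection between $\D(\bmu,\nu)$ and $\Flow_\lambda$ that takes subwords with $2k$ skips to marked flows with $k$ arcs.
\end{theorem}

\begin{proof}
Take $\Gamma$ and $\Gamma^\circ$ from Lemma~\ref{lem:galleries}, and fix a sequence of braid moves from the first to the second. All galleries in the sequence are rising. Turn a subword into a climb by Proposition~\ref{prop:climb}, apply the mirror move of Lemma~\ref{lem:mirror} for each braid move, and read off a marked flow by Lemma~\ref{lem:even} and Proposition~\ref{prop:sorted}. Each stage is a bijection, and the number of steps always equals the number of skips.
\end{proof}

\begin{example}
Take $\bmu=\blambda_3$, $\nu=0$, and $x_0=\frac13(2,1,0)$. Abbreviate $e_i-e_j$ to $ij$, and order the roots as $12,13,23$. The subword skipping the letters $1,2,4,5$ gives the climb through $H_{13,1},H_{23,1},H_{23,2},H_{13,3}$. Multiplied by $3$, its points are
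\[(2,1,0),\quad(3,1,-1),\quad(3,2,-2),\quad(3,4,-4),\quad(5,4,-6).\]
Four mirror moves change the fourth point to $(5,0,-2)$, the third to $(4,0,-1)$, the second to $(4,-1,0)$, and the third to $(5,-2,0)$. The result is the sorted climb through $H_{12,1},H_{12,2},H_{23,0},H_{23,2}$. Its marked flow has the arc $(1,1)$ on $12$ and the arc $(2,1)$ on $23$.
\end{example}

\section{Trees}
\label{sec:trees}

In type $A_{n-1}$, draw an arc $(a,m)$ of the root $e_i-e_j$ as an edge $i\to j$ carrying $a$ units, of which the $m$th is marked. A marked flow is then a multigraph on $[n]$, with parallel edges linearly ordered, whose net outflow at $i$ is $\lambda_i$. In particular, the distinguished subwords of $\blambda_n$ with product $e$ and $2k$ skips correspond to such multigraphs with $k$ edges in which every vertex other than $n$ has net outflow $1$. This answers the question in~\cite[Section 8.1]{BHK}.

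If the underlying undirected multigraph has a cycle, we can push flow around it until an edge is emptied. So for every $\lambda$ the maximal subwords correspond to marked forests.

\subsection{Colored trees}
The regrafting in the next proof is the familiar one behind hook formulas for increasing trees; compare~\cite{FGL}.

\begin{theorem}\label{thm:trees}
For $\lambda=\lambda(b)$, the maximal distinguished subwords have $2n-2$ skips, and there is a bijection between $\Sub(\bmu,\nu)$ and the spanning trees of $K_b$.
\end{theorem}

\begin{proof}
Every vertex $i<n$ needs an outgoing arc, so a marked flow has at least $n-1$ arcs. Those with exactly $n-1$ arcs are obtained by choosing a parent $p(i)>i$ for each $i<n$, together with the marks. Let $T_i$ consist of $i$ and its descendants. The arc $i\to p(i)$ must carry $\sum_{v\in T_i}b_v$ units. Using lexicographic order, regard its mark as a pair $(v,\gamma)$ with $v\in T_i$ and $1\le\gamma\le b_v$.

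Replace this arc by the edge $\{v,p(i)\}$ with color $\gamma$. This is an edge of $K_b$ because $v\le i<p(i)$. By induction on $i$, the arcs inside $T_i$ become a spanning tree on $T_i$, so we obtain a spanning tree of $K_b$.

To invert the map, delete the largest vertex from a spanning tree. The largest vertices of the resulting components are its children, and the colored edges that joined the components to it give their marks. Repeat inside each component. Composing with Theorem~\ref{thm:main} completes the proof.
\end{proof}

We recover the count of~\cite{LMM} at $q=1$.

\begin{corollary}
For $\lambda=\lambda(b)$,
\[|\Sub(\bmu,\nu)|=\frac1n\prod_{i=1}^{n-1}\big(b_1+\cdots+b_{i-1}+(n-i+1)b_i\big).\]
For $b=(1,m,\ldots,m)$ this is $(m(n-1)+1)^{n-2}$.
\end{corollary}

\begin{proof}
The vector $(n-i)e_i-e_{i+1}-\cdots-e_n$ is an eigenvector of the Laplacian of $K_b$, and its eigenvalue is the $i$th factor. Apply the matrix-tree theorem.
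\end{proof}

\subsection{The carrier}
\label{sec:carrier}
Put $N=n-1$ and $\mu=K\omega_N$. Then $\bmu=[s_0,s_1,s_2,\ldots]$, with $KN$ letters and indices read modulo $n$. As in~\cite{BHK}, we write it in rows of length $N$. For $K=n$ it is $\blambda_n$.

A subword can be run as follows. Boxes $1,\ldots,N$ hold integers $y_1,\ldots,y_N$, and a \defn{carrier} holds an integer $c$. Initially $y_k=k$ and $c=0$. The carrier moves along the rows. At a skip in column $k$ it exchanges $c$ with $y_k$, at a take nothing happens, and between rows $c$ drops by $n$. By induction, after the letter $j=(r-1)N+k$ in row $r$ and column $k$ we have
\begin{equation}\label{eq:carrier}
\big[u_{(j)}(i)-(r-1)n\big]_{i=(r-1)N}^{rN}=[y_1,\ldots,y_k,c,y_{k+1},\ldots,y_N].
\end{equation}
Hence $\uu$ is distinguished exactly when $c<y_k$ just before each skip in column $k$. With these values, the \defn{skip reflection} $u_{(j-1)}s_{j-1}u_{(j-1)}^{-1}$ is $(\!(c,y_k)\!)$. The subword without skips ends with $y_k=k$. So $\uu$ has product $w_\nu=t_\lambda^{-1}w_\mu$ exactly when it ends with $y_k=k-n\lambda_k$ for all $k\in[N]$.

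\subsection{Reading the tree from the skips}
Suppose that $b_1\le\cdots\le b_N$ and $K\ge b_N+\sum_ib_i$. These are the conditions for $\nu=K\omega_N-\lambda(b)$ to be dominant. They hold for the Fuss--Catalan weight $(m(n-1)+1)\omega_N-(m-1)\omega_1$ of~\cite[Section 8.2]{BHK}.

\begin{theorem}\label{thm:direct}
Under these assumptions, each $\uu\in\Sub(\bmu,\nu)$ has two skips in each column. Write the first skip reflection in column $k$ as $(\!(c_k,k)\!)$, and join $k$ to the residue $p(k)\in[n]$ of $c_k$ by an edge of color $\lceil(k-c_k)/n\rceil$. This is a bijection from $\Sub(\bmu,\nu)$ to the spanning trees of $K_b$. Its inverse runs the carrier and skips in column $k$ exactly when $c\in\{c_k,k-nb_k\}$.
\end{theorem}

\begin{proof}
The entries $c,y_1,\ldots,y_N$ always have distinct residues modulo $n$. The content of box $k$ must change and then return to its residue, so column $k$ has at least two skips. By Theorem~\ref{thm:trees} it has exactly two, and box $k$ successively holds $k>c_k>k-nb_k$. In particular $p(k)\ne k$, and the color lies in $[b_k]$.

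Think of each residue as a ball. A ball moves cyclically through the columns, possibly resting in boxes, and its value drops by $n$ whenever it passes from column $N$ to column $1$. So a given value arrives at a given column at most once.

Suppose $v=p(k)\ne n$. Ball $v$ leaves box $v$ before it enters box $k$, so the first skip in column $v$ precedes the first skip in column $k$. Thus $p$ has no cycles, and the edges form a tree rooted at $n$. Ball $v$ leaves its box with value $v$ and returns for good with value $v-nb_v$. In between it arrives at column $k$ exactly $b_v$ times. Its value on the $i$th arrival is $v-(i-1)n$ if $v<k$, and $v-in$ if $v>k$. In either case, depositing it on this arrival gives the color $i$. So the color is at most $\min(b_k,b_v)=b_{\min(k,v)}$, and we have a spanning tree of $K_b$.

The colored tree determines each $c_k$. The two skips in column $k$ occur at the unique arrivals of the values $c_k$ and $k-nb_k$, so the stated rule recovers $\uu$. The map is therefore injective, and Theorem~\ref{thm:trees} shows that the two sets have the same size.
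\end{proof}

\begin{example}
Let $n=3$, $b=(1,2)$, and $K=5$. Take the tree with the edge $\{1,2\}$ of color $1$ and the edge $\{2,3\}$ of color $2$. Then $c_1=-1$ and $c_2=-3$. The carrier skips in the cells $(2,2),(3,1),(4,1),(5,2)$, depositing $-3,-1,-2,-4$.
\end{example}

\section{Enumeration}
\label{sec:enumeration}

\subsection{Opdam's trace formula}
In any type, put $\ell(\lambda)=\sum_{\alpha\in\Phi^+}\langle\lambda,\alpha^\vee\rangle=\ell(w_\mu)-\ell(w_\nu)$, and let $s(\uu)$ be the number of skips of $\uu$. By Deodhar's theorem~\cite{Deodhar}, the polynomial
\begin{equation}\label{eq:R}
R_\lambda(q)=\sum_{\uu\in\D(\bmu,\nu)}(q-1)^{s(\uu)}q^{(\ell(\lambda)-s(\uu))/2}
\end{equation}
is the Kazhdan--Lusztig $R$-polynomial of the pair $(w_\nu,w_\mu)$, and it counts the $\FF_q$-points of the corresponding open Richardson variety. Theorem~\ref{thm:main} shows that it depends only on $\lambda$. It also gives Opdam's formula~\cite[Theorem 1.14]{Opdam} at equal parameters, which we state in terms of $R$-polynomials.

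\begin{corollary}\label{cor:opdam}
In every affine type,
\[\sum_{\lambda\in Q}q^{-\ell(\lambda)/2}R_\lambda(q)\,x^\lambda=\prod_{\alpha\in\Phi^+}\frac{(1-x^\alpha)^2}{(1-qx^\alpha)(1-q^{-1}x^\alpha)}.\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the left side counts marked flows with weight $\zeta=(q-1)^2/q$ for each arc. One arc of $\alpha$ has generating function $\zeta\sum_aax^{a\alpha}=\zeta x^\alpha/(1-x^\alpha)^2$. A list of arcs has generating function $\big(1-\zeta x^\alpha/(1-x^\alpha)^2\big)^{-1}$, which is the factor on the right.
\end{proof}

\subsection{Generic weights}
We return to type $A_{n-1}$, with $n\ge2$.

\begin{theorem}\label{thm:count}
For generic $\lambda$,
\[[n]_q\,R_\lambda(q)=(q-1)^{n-1}\sum_{G\text{ feasible}}\ \prod_{ij\in G}\big(q^{\lambda_i-\lambda_j}-1\big).\]
\end{theorem}

For $w=w_1\cdots w_n\in S_n$, put $\Sigma_r(w)=\lambda_{w_1}+\cdots+\lambda_{w_r}$, and let
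\[\Des(w)=\{r<n:w_r>w_{r+1}\},\qquad\Neg(w)=\{r<n:\Sigma_r(w)<0\}.\]
Set $\varepsilon(w)=(-1)^{|\Des(w)|}$ if $\Des(w)=\Neg(w)$, and $\varepsilon(w)=0$ otherwise. Our first lemma is a signed sum over permutations, like the residue sums of~\cite{Mammen}. The second removes the signs by an inclusion--exclusion of the kind used for quiver moduli in~\cite{Reineke}.

\begin{lemma}\label{lem:cauchy}
For generic $\lambda$,
\[[n]_q\,R_\lambda(q)=(q-1)^{n-1}\sum_{w\in S_n}\varepsilon(w)\prod_{\substack{i<j\\ i\text{ precedes }j\text{ in }w}}q^{\lambda_i-\lambda_j}.\]
\end{lemma}

\begin{proof}
By Cauchy's determinant, the product in Corollary~\ref{cor:opdam} equals
\[\det\left(\frac{1-q}{1-qx_i/x_j}\right)_{i,j=1}^n.\]
The diagonal entries are $1$. Expanded in the positive roots, the entry $(i,j)$ is $(1-q)\sum_{k\ge0}(qx_i/x_j)^k$ for $i<j$, and $-(1-q)\sum_{k<0}(qx_i/x_j)^k$ for $i>j$. If the term of a permutation $\sigma$ contains $x^\lambda$, then the graph with edges $\{i,\sigma(i)\}$ is feasible. By genericity $\sigma$ is an $n$-cycle.

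Let $d(\sigma)$ be the number of $i$ with $\sigma(i)<i$. The contribution of $\sigma$ to the coefficient of $x^\lambda$ is
\[(-1)^{n-1+d(\sigma)}(1-q)^n\sum_kq^{|k|},\qquad|k|=k_1+\cdots+k_n.\]
Here $k\in\ZZ^n$ runs over the solutions of $k_i-k_{\sigma^{-1}(i)}=\lambda_i$ such that $k_i\ge0$ when $\sigma(i)>i$, and $k_i<0$ when $\sigma(i)<i$.

Replace the strict inequalities by weak ones. If the resulting set of solutions is nonempty, it is a progression $k^-,\ldots,k^+$ with step $(1,\ldots,1)$. At $k^-$ a coordinate with $\sigma(i)>i$ vanishes, at $k^+$ a coordinate with $\sigma(i)<i$ vanishes, and in between none does. No weak solution has two vanishing coordinates, since deleting two edges of the cycle would leave a disconnected feasible graph. In particular $k^-\ne k^+$. The original solutions are all but $k^+$, so
\[(1-q^n)\sum_kq^{|k|}=q^{|k^-|}-q^{|k^+|}.\]

For each of $k^\pm$, cut the cycle at the vanishing coordinate $i$ by setting $w_r=\sigma^r(i)$. Then $k^\pm_{w_r}=\Sigma_r(w)$. As $\sigma$ varies, we obtain each $w$ with $\Des(w)=\Neg(w)$ exactly once. The number of descents of $w$ is $d(\sigma)$ for $k^-$ and $d(\sigma)-1$ for $k^+$. Therefore
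\[[n]_q\,q^{-\ell(\lambda)/2}R_\lambda(q)=(q-1)^{n-1}\sum_w\varepsilon(w)\,q^{\sum_r\Sigma_r(w)}.\]
Finally, $\sum_r\Sigma_r(w)=\frac12\sum_{a<b}(\lambda_{w_a}-\lambda_{w_b})$ and $\ell(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j)$, which gives the stated exponent.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $G$ be a graph on $[n]$, and let $\mathcal L(G)$ be the set of $w\in S_n$ in which $i$ precedes $j$ for every edge $ij$ of $G$ with $i<j$. Then $\sum_{w\in\mathcal L(G)}\varepsilon(w)$ is $1$ if $G$ is feasible and $0$ otherwise.
\end{lemma}

\begin{proof}
Call $I\subseteq[n]$ \defn{closed} if $j\in I$ implies $i\in I$ for every edge $ij$, and put $\lambda_I=\sum_{i\in I}\lambda_i$. Let $\Pi$ be the poset of closed sets with $\lambda_I<0$. Gale's theorem~\cite{Gale} says that $G$ is feasible exactly when $\Pi$ is empty.

We have $\varepsilon(w)=\sum(-1)^{|S|}$, summed over the sets $S$ with $\Des(w)\subseteq S\subseteq\Neg(w)$. For $w\in\mathcal L(G)$, send $(w,S)$ to the chain of sets $\{w_1,\ldots,w_r\}$ with $r\in S$. This is a bijection onto the chains of $\Pi$, including the empty chain: to invert it, list each successive difference in increasing order. So our sum is $\sum_C(-1)^{|C|}$ over the chains $C$ of $\Pi$. It equals $1$ if $\Pi$ is empty.

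Otherwise, let $I_0$ minimize $\lambda_I$ among all closed sets. For $I\in\Pi$,
\[\lambda_{I\cap I_0}=\lambda_I+\lambda_{I_0}-\lambda_{I\cup I_0}\le\lambda_I<0,\]
so $I\cap I_0\in\Pi$. Comparable order-preserving maps are homotopic~\cite{Quillen}, so the relations $I\supseteq I\cap I_0\subseteq I_0$ contract the order complex of $\Pi$. Its reduced Euler characteristic, and hence our sum, is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In Lemma~\ref{lem:cauchy}, write each factor as $1+(q^{\lambda_i-\lambda_j}-1)$ and expand. The product for $w$ becomes a sum over the graphs $G$ with $w\in\mathcal L(G)$. Exchange the sums and apply Lemma~\ref{lem:euler}.
\end{proof}

\begin{example}
Suppose the coordinates of $\lambda$ in the simple roots are positive and satisfy $a_1>\cdots>a_p<\cdots<a_{n-1}$. By Gale's criterion, $G$ is feasible exactly when each of $2,\ldots,p$ has a smaller neighbor, each of $p+1,\ldots,n-1$ has a larger neighbor, and some edge leaves $[p]$. These conditions involve disjoint sets of edges, so the sum factors. This recovers the product formula of~\cite{Mammen}. In particular, we obtain the identity
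\[R_{\lambda_n}(q)=(q-1)^{2n-2}[n]_q^{n-2}\]
of Galashin, Lam, and Williams without using Haglund's theorem.

Now let $\varphi$ be the golden ratio and put $q=\varphi^2$, so that $(q-1)^2=q$. All terms of~\eqref{eq:R} become equal, and we find
\[|\D(\blambda_n,0)|=(\varphi^n-\varphi^{-n})^{n-2}.\]
For $n=2,3,4,5$ these are the numbers $1,4,45,1331$ computed in~\cite[Section 8.1]{BHK}.
\end{example}

For maximal subwords, genericity can be dropped.

\begin{corollary}\label{cor:maximal}
For every $\lambda\in Q$ in type $A_{n-1}$,
\[|\Sub(\bmu,\nu)|=\sum_F\ \prod_C\frac1{|C|}\prod_{ij\in F}(\lambda_i-\lambda_j),\]
where $F$ runs over the feasible graphs with fewest edges and $C$ over the vertex sets of the components of $F$.
\end{corollary}

\begin{proof}
The graphs $F$ are forests, and each carries a unique flow, which is positive and integral. By Theorem~\ref{thm:main}, the left side counts the markings of these flows. For generic $\lambda$ the forests are trees, and the claim follows by dividing Theorem~\ref{thm:count} by $(q-1)^{2n-2}$ and setting $q=1$. In general, group the forests by the partition of $[n]$ into their components. For each partition both sides factor over the blocks. By minimality, the restriction of $\lambda$ to each block with more than one vertex is generic, so the first case applies.
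\end{proof}

\subsection{Flow polytopes}
For dominant $\lambda$, form the multigraph with $\lambda_i-\lambda_j$ edges $i\to j$ for each $i<j$. Its edges correspond to the hyperplanes separating $A$ from $A+\lambda$. Let $\mathcal F_\lambda$ be the polytope of nonnegative real flows on it with net outflow $\lambda$. The $h$-polynomial of this polytope is $h_\lambda(q)=\sum_F(q-1)^{\dim F}$, summed over its nonempty faces.

\begin{corollary}\label{cor:polytope}
If $\lambda$ is dominant and generic, then $\mathcal F_\lambda$ is a simple polytope with $n\,|\Sub(\bmu,\nu)|$ vertices, and
\[\frac{R_\lambda(q)}{(q-1)^{2n-2}}=\frac{h_\lambda(q)}{[n]_q}\]
is a polynomial with nonnegative coefficients.
\end{corollary}

\begin{proof}
Expanding each $q^{\lambda_i-\lambda_j}-1$ in powers of $q-1$ turns the sum in Theorem~\ref{thm:count} into $\sum_E(q-1)^{|E|}$. Here $E$ runs over the edge sets of the multigraph that contain the support of a flow. Supports are connected and spanning, so any further edge can be added to a support by pushing a little flow around a cycle. Thus each $E$ is itself a support. The sets $E$ therefore index the nonempty faces, and the face of $E$ has dimension $|E|-n+1$. The faces containing a vertex form a Boolean lattice, so $\mathcal F_\lambda$ is simple. This proves the displayed identity, and setting $q=1$ counts the vertices.

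Call the quotient $f(q)$. It is a polynomial by~\eqref{eq:R}, since every marked flow has at least $n-1$ arcs. For positivity we use the argument that Haiman used for $q$-Catalan numbers~\cite{Haiman}. Let $d=\dim\mathcal F_\lambda$. The $h$-polynomial of a simple polytope is palindromic and unimodal~\cite{Stanley}, so $(1-q)h_\lambda(q)$ has nonnegative coefficients in degrees at most $d/2$. The same then holds for $f(q)=(1-q)h_\lambda(q)(1+q^n+q^{2n}+\cdots)$. Since $f$ is palindromic of degree $d-n+1$, all its coefficients are nonnegative.
\end{proof}

\begin{example}
The polytope $\mathcal F_{\lambda_n}$ is a product of $n-1$ simplices with $n$ vertices each, which gives $n^{n-1}/n$ maximal subwords. The weight $\lambda=(3,2,-1,-4)$ lies outside the chambers of Mammen's product formula. It has eight feasible trees. They support $516$ vertices of $\mathcal F_\lambda$, and they have $12+24+60+12+8+4+6+3=129=516/4$ markings.
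\end{example}

\section{Parking braid varieties}
\label{sec:parking}

\subsection{The varieties}
Fix a field $\FF$ and keep $N=n-1$. The braid variety $\mathcal R_n$ consists of the chains of affine flags $F^{(0)},\ldots,F^{(nN)}$ that start at the standard flag, have consecutive relative positions given by $\blambda_n$, and end in the opposite Schubert cell of $e$. The Deodhar component of $\uu\in\D(\blambda_n,0)$ consists of the chains for which each $F^{(j)}$ lies in the opposite Schubert cell of $u_{(j)}$.

Following~\cite{BHK}, a skip with skip reflection $(\!(a,b)\!)$, where $a<b$, is \defn{negative} if the residue of $b$ in $[n]$ is smaller than that of $a$. For $w\in S_N$, let $P$ be the permutation matrix with ones in the cells $(i,w(i))$. Then $\mathcal R_n^{(w)}$ is the union of the Deodhar components whose subwords have negative skips at the ones of $P$, and takes in every cell that is both to the left of a one and above a one.

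We use the carrier of Section~\ref{sec:carrier}. Just before a skip in column $k$ we have $k-n\le c<y_k\le k$, so the skip is negative exactly when $c\le0<y_k$. Each column therefore has exactly one negative skip, the one at which its box stops being positive. The condition on takes is automatic. Indeed, $c$ weakly increases along a row, so in a cell to the left of one negative skip and above another we have $c\le0<y_k$. A skip there would be a second negative skip in its column.

In $\mathrm{GL}_N$, let $B_\pm=TU_\pm$ be the upper and lower triangular subgroups, with $T$ the diagonal torus. Let $\dot w$ be the matrix sending $e_i$ to $e_{w(i)}$, so that $P=\dot w^{-1}$. Put $\cox=[s_1,\ldots,s_{N-1}]$, and let $\dot\cox$ be the matrix of its product. The \defn{parking braid variety} $\mathcal P^{(w)}$ consists of the chains in $\mathrm{GL}_N/B_+$ that start at $\dot wB_+$, have consecutive relative positions given by $\cox^n$, and end in $B_-\dot wB_+/B_+$. With this normalization, its Deodhar components are indexed by the $w$-distinguished subwords of $\cox^n$ from~\cite{GLTW}.

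\begin{theorem}\label{thm:parking}
We have $\mathcal R_n=\bigsqcup_{w\in S_{n-1}}\mathcal R_n^{(w)}$ and $\mathcal R_n^{(w)}\simeq\Gm^n\times\mathcal P^{(w)}$.
\end{theorem}

\subsection{A matrix model}
For an $n\times N$ matrix $Z$, let $X$ consist of its first $N$ rows and $X'$ of its last $N$ rows.

\begin{proposition}\label{prop:matrix}
The variety $\mathcal R_n$ is isomorphic to the variety of matrices $Z$ with $X$ invertible and $X^{-1}X'\in U_-U_+T$. Under this isomorphism, $\mathcal R_n^{(w)}$ is given by the condition $X\in B_-PU_+$.
\end{proposition}

\begin{proof}
We use the lattice model of the affine flag variety. Give $\FF[t^{\pm1}]^n$ the $\FF$-basis $(e_i)_{i\in\ZZ}$ with $e_{i+n}=te_i$. A basis $(f_i)$ with $f_{i+n}=tf_i$ defines the flag $F_i=\langle f_l:l\le i\rangle$, and the standard flag comes from $(e_i)$. Put $E^a=\langle e_l:l\ge a\rangle$. On the opposite Schubert cell of $v\in\AS_n$ we have
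\begin{equation}\label{eq:cell}
\dim(F_i\cap E^a)=\#\{l\le i:v(l)\ge a\}.
\end{equation}
In particular, $v=e$ exactly when $F_i\cap E^{i+1}=0$ for $n$ consecutive values of $i$.

The flags in relative position $s_i$ to $F$ are obtained by periodically replacing $(f_i,f_{i+1})$ with $(f_{i+1}+zf_i,f_i)$, for $z\in\FF$. Chains starting at the standard flag are thus parametrized by matrices $Z=(z_{rk})$, with one entry for each letter of $\blambda_n$. Put $v_k^r=e_k+\sum_{a=1}^rz_{ak}t^{1-a}e_0$. By induction, after the letter $j=(r-1)N+k$ the basis satisfies
\[t^{1-r}\big[f_{(r-1)N},\ldots,f_{rN}\big]=\big[v_1^r,\ldots,v_k^r,\ t^{1-r}e_0,\ v_{k+1}^{r-1},\ldots,v_N^{r-1}\big].\]

\emph{The last flag.} Let $F=F^{(nN)}$, and let $i=N^2+k-1$ with $0\le k\le N$. Then $t^{-N}E^{i+1}=E^{k-N}$, and $t^{-N}F_i$ is the $\FF[t^{-1}]$-span of
\[v_1^n,\ldots,v_k^n,\quad t^{-1}v_{k+1}^n,\ldots,t^{-1}v_N^n,\quad t^{-n}e_0.\]
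The vector $e_{l-an}$, for $l\in[N]$, occurs only in $t^{-a}v_l^n$. So an element of the intersection has the form
\[\sum_{l\le k}\theta_lv_l^n+\sum_{l>k}\theta_lt^{-1}v_l^n+\sum_{a\ge n}\theta'_at^{-a}e_0.\]
Such a vector lies in $E^{k-N}$ exactly when the coefficient of $t^{-a}e_0$ vanishes for all $a\ge1$. For $a\ge n$ this determines $\theta'_a$. For $1\le a\le N$ it reads $\sum_{l\le k}\theta_lz_{a+1,l}+\sum_{l>k}\theta_lz_{al}=0$. Hence the intersection is zero exactly when the first $k$ columns of $X'$ and the last $N-k$ columns of $X$ are linearly independent. These conditions, for $0\le k\le N$, say that $X$ is invertible and that all leading principal minors of $X^{-1}X'$ are nonzero. This proves the first claim.

\emph{The negative skips.} Now let $F=F^{(j)}$ with $j=(r-1)N+k$, and let $Z_{r,k}$ be the top left $r\times k$ submatrix of $Z$. The space $t^{1-r}F_{j-1}$ is the $\FF[t^{-1}]$-span of
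\[v_1^r,\ldots,v_k^r,\quad t^{-r}e_0,\quad t^{-1}v_{k+1}^{r-1},\ldots,t^{-1}v_N^{r-1}.\]
By the same reasoning, its intersection with $E^1$ consists of the vectors $\sum_{l\le k}\theta_lv_l^r$ with $Z_{r,k}\theta=0$. It has dimension $k-\rk Z_{r,k}$. The boxes and the carrier never hold a value above $N$. So by~\eqref{eq:carrier} and~\eqref{eq:cell}, this dimension is also the number of positive values among $y_1,\ldots,y_k$. Therefore $\rk Z_{r,k}$ is the number of negative skips in the first $r$ rows and first $k$ columns. The cell $B_-PU_+$ consists of the matrices with the same top left ranks as $P$, and the second claim follows.
\end{proof}

\subsection{The isomorphism}
We use the standard fact that if a unipotent group generated by root subgroups has its roots split between two such subgroups, then multiplication identifies their product with the whole group as a variety.

\begin{proof}[Proof of Theorem~\ref{thm:parking}]
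The disjoint union follows from Proposition~\ref{prop:matrix} and the Bruhat decomposition of $\mathrm{GL}_N$. For the isomorphism, put $U'_\pm=PU_\pm P^{-1}$ and $J=U_+\cap U'_+$. The transpose of $J$ is $J^\top=U_-\cap U'_-$. We compare both sides with
\[Y=\{(a,r,l)\in J^\top\times U_+\times U_-:arl\in B_+\dot\cox B_+\}.\]

\emph{Step 1: $\mathcal R_n^{(w)}\simeq\Gm\times T\times Y$.} Write $X=\beta aP$ with unique $\beta\in B_-$ and $a\in J$. Write $X'=CX$, where $C$ is an invertible companion matrix: its $i$th row is $e_{i+1}^\top$ for $i<N$. Let $\mathcal K=(B_+\dot\cox B_+)^\top$. This is the variety of invertible matrices that vanish above the superdiagonal and have no zero on it, and it contains $H=\beta^{-1}C\beta$.

The equation $C\beta=\beta H$ forces the $i$th row of $\beta$ to be $\beta_{11}e_1^\top H^{i-1}$. Conversely, for any $H\in\mathcal K$ and $\beta_{11}\ne0$, these rows form a matrix $\beta\in B_-$, and $\beta H\beta^{-1}$ is a companion matrix. So we may replace the coordinates $(\beta,C)$ by $(\beta_{11},H)\in\Gm\times\mathcal K$.

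We have $X^{-1}X'=P^{-1}a^{-1}HaP$. Since $a$ belongs to the group $U'_+T$, the remaining condition in Proposition~\ref{prop:matrix} says that $a^{-1}H\in U'_-U'_+T$. Write $H=al'r'\tau$ accordingly. As $\mathcal KT=\mathcal K$, the factor $\tau$ is unconstrained, and
\[\mathcal R_n^{(w)}\simeq\Gm\times T\times\{(a,l',r')\in J\times U'_-\times U'_+:al'r'\in\mathcal K\}.\]
Factor $l'=l_1l_2$ and $r'=r_1r_2$, where
\[l_1\in U'_-\cap U_+,\quad l_2\in U'_-\cap U_-,\quad r_1\in U'_+\cap U_-,\quad r_2\in J.\]
The map $(a,l',r')\mapsto(al_1,l_2r_1,r_2)$ is an isomorphism from $J\times U'_-\times U'_+$ to $U_+\times U_-\times J$ that preserves the product. Transposing identifies the last factor above with $Y$.

\emph{Step 2: $\mathcal P^{(w)}\simeq Y$.} Let $w_\circ$ be the longest element of $S_N$. Both $\cox^N$ and the square of a reduced word for $w_\circ$ represent the full twist, so they are related by braid moves. Braid moves induce isomorphisms of varieties of chains that fix the end flags. We may therefore use chains of three steps, with relative positions $s_1\cdots s_{N-1}$, $w_\circ$, and $w_\circ$.

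Such chains from $\dot wB_+$ are parametrized by $u_0\in U_+\cap\dot\cox U_-\dot\cox^{-1}$ and $u_1,u_2\in U_+$. Equivalently, they are parametrized by $g=u_0\dot\cox u_1\in U_+\dot\cox U_+$ and $l_0=\dot w_\circ u_2\dot w_\circ\in U_-$. The last flag is $\dot wgl_0B_+$, so the chain belongs to $\mathcal P^{(w)}$ exactly when
\[gl_0\in\dot w^{-1}B_-\dot wB_+=J^\top U_+T.\]
Write $gl_0=ar\tau$ uniquely in this form, and put $l=\tau l_0^{-1}\tau^{-1}$. Then $arl=g\tau^{-1}$, so $(a,r,l)\in Y$. Multiplication is an isomorphism $U_+\dot\cox U_+\times T\to B_+\dot\cox B_+$. Hence a point of $Y$ determines $g$ and $\tau$, and then $l_0$, and this gives the inverse morphism.

Since $\Gm\times T\simeq\Gm^n$, the theorem follows.
\end{proof}

\section{Future work}

\subsection{Direct bijections}
The bijection of Theorem~\ref{thm:main} uses a chosen sequence of braid moves, and we do not claim that it is independent of this choice. Theorem~\ref{thm:direct} needs no choices, but it requires $b$ to be weakly increasing, and we have not shown that it agrees with the bijection of Theorem~\ref{thm:trees}. Can a forest be read directly from the skips for every weight?

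\subsection{Flow polytopes}
Our proof of Corollary~\ref{cor:polytope} is not bijective. It remains to find a natural $n$-to-one map from the vertices of $\mathcal F_\lambda$ to the maximal distinguished subwords, and a statistic on those subwords with generating function $h_\lambda(q)/[n]_q$.

\subsection{Unequal parameters}
Opdam's formula allows one parameter for each conjugacy class of reflections. A bijective proof in that generality would follow from a version of Lemma~\ref{lem:mirror} that preserves the number of steps in each class.

\begin{thebibliography}{AGHRS12}

\bibitem[AGHRS12]{AGHRS}
D.~Armstrong, A.~Garsia, J.~Haglund, B.~Rhoades, and B.~Sagan, \emph{Combinatorics of Tesler matrices in the theory of parking functions and diagonal harmonics}, J. Comb. \textbf{3} (2012), 451--494.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

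\bibitem[BFP99]{BFP}
F.~Brenti, S.~Fomin, and A.~Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999), 419--441.

\bibitem[BHK$^+$25]{BHK}
E.~Banaian, A.~T.~N.~Hoang, E.~Kelley, W.~Miller, J.~Stack, C.~Stephen, and N.~Williams, \emph{An elaborate new proof of Cayley's formula}, Algebr. Comb. \textbf{8} (2025), 971--995; arXiv:2402.07798.

\bibitem[Deo85]{Deodhar}
V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[Dye93]{Dyer}
M.~J.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993), 91--115.

\bibitem[FGL14]{FGL}
V.~F\'eray, I.~P.~Goulden, and A.~Lascoux, \emph{An edge-weighted hook formula for labelled trees}, J. Comb. \textbf{5} (2014), 245--269.

\bibitem[Gal57]{Gale}
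D.~Gale, \emph{A theorem on flows in networks}, Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem[GLTW22]{GLTW}
P.~Galashin, T.~Lam, M.-T.~Q.~Trinh, and N.~Williams, \emph{Rational noncrossing Coxeter--Catalan combinatorics}, arXiv:2208.00121.

\bibitem[Hag11]{Haglund}
J.~Haglund, \emph{A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants}, Adv. Math. \textbf{227} (2011), 2092--2106.

\bibitem[Hai94]{Haiman}
M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[Hum90]{Humphreys}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[HY26]{HY}
X.~He and Q.~Yu, \emph{Affine realization of tilted Richardson varieties}, arXiv:2610.14991.

\bibitem[Len07]{Lenart}
C.~Lenart, \emph{On the combinatorics of crystal graphs, I. Lusztig's involution}, Adv. Math. \textbf{211} (2007), 204--243.

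\bibitem[LMM19]{LMM}
R.~I.~Liu, K.~M\'esz\'aros, and A.~H.~Morales, \emph{Flow polytopes and the space of diagonal harmonics}, Canad. J. Math. \textbf{71} (2019), 1495--1521.

\bibitem[LP07]{LP}
C.~Lenart and A.~Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007), rnm038.

\bibitem[Mam25]{Mammen}
P.~Mammen, \emph{Residue formulae for the trace on affine Hecke algebras}, arXiv:2510.15169.

\bibitem[Mar26]{Martinez}
T.~C.~Martinez, \emph{The combinatorics of affine Deodhar diagrams}, arXiv:2607.15672.

\bibitem[NW17]{NW}
S.~Naito and H.~Watanabe, \emph{A combinatorial formula expressing periodic $R$-polynomials}, J. Combin. Theory Ser. A \textbf{148} (2017), 197--243.

\bibitem[Opd03]{Opdam}
E.~M.~Opdam, \emph{A generating function for the trace of the Iwahori--Hecke algebra}, Studies in memory of Issai Schur, Birkh\"auser, 2003; arXiv:math/0101006.

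\bibitem[PS09]{PS}
J.~Parkinson and B.~Schapira, \emph{A local limit theorem for random walks on the chambers of $\tilde A_2$ buildings}, arXiv:0912.1301.

\bibitem[Qui78]{Quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[Rei03]{Reineke}
M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem[Sta80]{Stanley}
R.~P.~Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem[Wil23]{Williams}
N.~Williams, \emph{Combinatorics of braid varieties}, Proc. Sympos. Pure Math. (2023+).

\end{thebibliography}
\end{document}
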